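\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Inf}{Inf}

\title[The Optimal Time Scale for Convergence to the ASEP]{The Optimal Time Scale for Convergence of the Stochastic Six-Vertex Model to the ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal proved that the stochastic six-vertex model with weights $\varepsilon L$ and $\varepsilon R$, observed near the diagonal after $t/\varepsilon$ rows, converges to the asymmetric simple exclusion process at any fixed time $t$. For $R \ne L$ and arbitrary initial data, we bound the Kolmogorov distance between the currents of the two models by $C \varepsilon t^{2/3} (\log t)^{1/3}$ for all $t \ge 2$, and we give the corresponding bound for several particles and times. Both exponents are optimal: the convergence is uniform in the initial data if and only if $t = o(\varepsilon^{-3/2} |\log \varepsilon|^{-1/2})$.
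\end{abstract}

\maketitle

\section{Introduction}

Several results on the \emph{asymmetric simple exclusion process} (ASEP), such as those of \cite{A2, AB1, BO}, were obtained by first studying the \emph{stochastic six-vertex model} of Gwa and Spohn \cite{GS}. The link between the two is a limit predicted by Borodin, Corwin, and Gorin \cite{BCG}. If paths go straight with probabilities $\varepsilon L$ and $\varepsilon R$, then row $t/\varepsilon$ of the vertex model, viewed from the diagonal, should resemble the ASEP with rates $L$ and $R$ at time $t$. Aggarwal \cite{A} proved this for arbitrary initial data and fixed $t$, without a rate.

Effective versions, which also cover the colored models, were given by Aggarwal and Borodin \cite[Appendix B]{AB2} and by Aggarwal, Corwin, and Hegde \cite[Lemma 5.2]{ACH}. They couple the two models so as to agree exactly throughout a space-time region. In a box of side $t$ the two dynamics differ in about $\varepsilon t^2$ places, so this approach is limited to $t \ll \varepsilon^{-1/2}$.

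In this paper we determine how long the approximation of currents and tagged particles remains valid. When $R \ne L$, it holds for all initial data as long as $t \ll \varepsilon^{-3/2} |\log \varepsilon|^{-1/2}$, and from that scale onward it fails for some initial data.

The scale can be explained as follows. The mean currents of the two models differ by order $\varepsilon t$, and this should be compared with the fluctuations, which are typically of order $t^{1/3}$. However, the initial data can send $t^c$ characteristics into one point. The current there is then close to a minimum of many independent Tracy--Widom variables, and it fluctuates only on the scale $t^{1/3} (\log t)^{-1/3}$. We show that no initial data is worse than this. The main estimate concerns the ASEP alone: the total influence of all local changes of the initial data on the distribution function of the current is $O(t^{-1/3} (\log t)^{1/3})$.

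The models and results are stated in Section \ref{Results}. The upper bound is then proved in three steps.

First, in Section \ref{TimeGraph}, we reduce it to the influence estimate. This combines Lindeberg's replacement method with an interpolation of Margulis--Russo type.

Second, in Section \ref{Duality}, we pass from general to step initial data. For this we use a self-duality of Carinci, Franceschini, and Groenevelt \cite{CFG}.

Third, in Section \ref{Step}, we show that the step ASEP is unlikely to touch a given barrier without crossing it, and in Section \ref{InfluenceProof} we deduce the influence estimate. The barrier bound is in the spirit of anti-concentration for Gaussian maxima \cite{CCK} and of resampling in Gibbsian line ensembles \cite{CD}, but an elementary monotonicity property takes the place of the Gibbs property.

The matching lower bound is proved in Section \ref{Lower}.

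\section{Results}
\label{Results}

\subsection{The Asymmetric Simple Exclusion Process}

A \emph{height function} is a map $h: \Z \to \Z$ with $h(y-1) - h(y) \in \{0,1\}$ for all $y$. Site $y$ holds a \emph{particle} if this difference is $1$, and a \emph{hole} otherwise. We say that $h$ has a \emph{valley} at $y$ if sites $y, y+1$ hold a particle and a hole in this order, and a \emph{peak} if they do so in the opposite order. Both are called \emph{corners}. \emph{Raising} $h$ at $y$ adds $1$ to $h(y)$ if $y$ is a valley, and \emph{lowering} subtracts $1$ if $y$ is a peak. In all other cases these operations do nothing.

The ASEP $h_t$ is the process that is raised at rate $R$ and lowered at rate $L$ at each $y$. So particles jump right at rate $R$ and left at rate $L$, subject to exclusion. If $h_0(0) = 0$, then $h_t(x)$ is the current $J_t(x)$ of \cite{A}. That is, it counts the particles that start in $\Z_{\le 0}$ and are in $\Z_{>x}$ at time $t$, minus those that start in $\Z_{>0}$ and are in $\Z_{\le x}$ at time $t$. Label the particle positions $X_i(t)$ increasingly, with $X_{-1}(0) \le 0 < X_0(0)$. Then
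\begin{equation}
\label{tagged}
X_i(t) > x \quad \text{if and only if} \quad h_t(x) \ge -i.
\end{equation}

\subsection{The Stochastic Six-Vertex Model}

Let $\delta_1 = \varepsilon L$ and $\delta_2 = \varepsilon R$ lie in $[0,1)$. The stochastic six-vertex model consists of edge-disjoint up-right paths in $\Z_{>0}^2$. A path that enters a vertex alone goes straight with probability $\delta_1$ if it comes from below, and with probability $\delta_2$ if it comes from the left. Otherwise it turns. Two paths that enter the same vertex both turn.

We match the initial data as in \cite{A}. A particle of $h_0$ at a site $p \ge 1$ gives a path entering $(p,1)$ from below, and a particle at a site $1 - p \le 0$ gives a path entering $(1,p)$ from the left. We take $h_0$ deterministic, since random initial data is covered by conditioning.

If the path of particle $i$ leaves row $n$ upward in column $p$, set $X_i^\varepsilon(n) = p - n$. If $n = 0$, or if the path enters above row $n$, set $X_i^\varepsilon(n) = X_i(0)$. Let $H_n(x)$ be the current of this particle system, defined as for the ASEP, so that the analog of \eqref{tagged} holds. For $x > -n$ it is the height $\mathfrak{H}(x+n, n)$ of \cite{A}.

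\subsection{Convergence Results}

Write $x^{\pm} = \max\{\pm x, 0\}$, and define the decreasing function
\[
\omega(t) = \Big( \frac{\log (t+3)}{t+3} \Big)^{1/3}, \qquad t \ge 0.
\]

\begin{thm}
\label{upper}
Fix distinct $R, L \ge 0$. There is a constant $C = C(R,L)$, and for each $\varepsilon$ a coupling of the two models, such that for all initial data, all $t \ge 0$, and all $x, m \in \Z$,
\[
\P \Big[ \big\{ H_{\lfloor t/\varepsilon \rfloor}(x) \ge m \big\} \,\triangle\, \big\{ h_t(x) \ge m \big\} \Big] \le C \varepsilon \, (1 + t + x^-) \, \omega(t).
\]
\end{thm}

The term $x^-$ comes from the boundary of the quadrant: $H_n(x)$ cannot move while $n \le x^-$.

For $S \subseteq \Z$, let $\partial S$ be the set of $x$ such that exactly one of $x, x+1$ lies in $S$. Theorem \ref{upper}, \eqref{tagged}, and a union bound give the following quantitative form of the main theorem of \cite{A}.

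\begin{cor}
\label{particles}
For all initial data, particle labels $i_1, \ldots, i_k$, times $t_1, \ldots, t_k \ge 0$, and sets $S_1, \ldots, S_k \subseteq \Z$,
\[
\Big| \P \big[ X^\varepsilon_{i_j}(\lfloor t_j/\varepsilon \rfloor) \in S_j \text{ for all } j \big] - \P \big[ X_{i_j}(t_j) \in S_j \text{ for all } j \big] \Big| \le C \varepsilon \sum_{j=1}^k \sum_{x \in \partial S_j} (1 + t_j + x^-) \, \omega(t_j).
\]
\end{cor}

The next theorem shows that neither the power of $t$ nor the power of $\log t$ can be improved. Set
\[
D(\varepsilon, t) = \sup_{h_0} \sup_{m \in \Z} \Big| \P \big[ H_{\lfloor t/\varepsilon \rfloor}(0) \ge m \big] - \P \big[ h_t(0) \ge m \big] \Big|, \qquad \kappa = \varepsilon t \, \omega(t).
\]

\begin{thm}
\label{sharp}
Fix distinct $R, L \ge 0$. There are $c, C > 0$ such that, for all $\varepsilon \le c$ and $t \ge 1$,
\[
c \min\{\kappa, 1\} - C t^{-1/200} \le D(\varepsilon, t) \le C \kappa.
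\]
Moreover, $D(\varepsilon,t) \to 1$ as $\kappa \to \infty$ in this range. In particular, if $\varepsilon \to 0$ and $t = t(\varepsilon) \ge 1$, then
\[
D(\varepsilon, t) \to 0 \quad \text{if and only if} \quad t = o \big( \varepsilon^{-3/2} |\log \varepsilon|^{-1/2} \big).
\]
\end{thm}

The upper bound here is the case $x = 0$ of Theorem \ref{upper}. When $R = L$, Theorem \ref{upper} and Corollary \ref{particles} hold with $\omega$ replaced by $1$; see Remark \ref{symmetric}. We make no claim of optimality in that case.

Exchanging particles with holes exchanges $R$ with $L$ in both models, and rescaling time only affects the constants. So from now on we assume that
\[
R - L = 1, \qquad q = L/R \in [0,1), \qquad \rho = R + L,
\]
with the convention $0^0 = 1$. Constants $c, C > 0$ depend only on $q$ and may change from line to line. Since $(1+t)\omega(t) \ge c$, we may also assume that $\varepsilon$ is small. We drop the normalization $h_0(0) = 0$, as a shift of all heights only changes $m$.

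\section{Time Graphs and the Proof of Theorem \ref{upper}}
\label{TimeGraph}

\subsection{Time Graphs}

Following Harris \cite{H}, we build the ASEP from independent Poisson processes of raising and lowering \emph{instructions} at each $y$, of rates $R$ and $L$. Raising replaces $h(y)$ by $\min\{h(y-1), h(y+1)+1\}$, and lowering replaces it by $\max\{h(y-1)-1, h(y+1)\}$. Hence the dynamics preserve the pointwise order of height functions.

A disagreement between two evolutions can cross $d$ given consecutive positions within time $t$ only if these positions carry instructions at increasing times. This has probability at most
\begin{equation}
\label{speed}
(\rho t)^d / d! \le e^{-d} \qquad \text{if } d \ge e^2 \rho t.
\end{equation}

The vertex model has a similar description. At the vertex $(p,n)$, put $y = p - n$. Read the left and lower incoming edges as sites $y$ and $y+1$ before the update, and the upper and right outgoing edges as the same sites after it. Going straight horizontally is then a right jump, going straight vertically is a left jump, and all other outcomes change nothing. So we attach to each pair $(y,n)$ with $y > -n$ an independent instruction, which raises with probability $\varepsilon R$, lowers with probability $\varepsilon L$, and is absent otherwise. Then $H_n$ is obtained from $H_{n-1}$ by executing the instructions of row $n$ from left to right.

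\subsection{The Coupling}

The \emph{cell} $(y,n)$ consists of the ASEP instructions at $y$ during $((n-1)\varepsilon, n\varepsilon]$, together with the vertex instruction at $(y,n)$ if there is one. We couple the models independently in each cell with $y > -n$. If the ASEP has exactly one instruction there, the vertex model copies it. This uses probabilities $\varepsilon R e^{-\varepsilon\rho}$ and $\varepsilon L e^{-\varepsilon\rho}$. The missing mass, which is at most $(\varepsilon\rho)^2$, is placed on the complementary event.

A cell is \emph{empty} if it has no instruction, and \emph{matched} if a single instruction was copied. Any cell is nonempty with probability at most $2\rho\varepsilon$. A cell with $y > -n$ is neither empty nor matched with probability at most $(2\rho\varepsilon)^2$. The coupling does not depend on $h_0$, so Theorem \ref{upper} also applies jointly to several initial data.

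\subsection{Influences}

For a finite interval $B \subset \Z$, let $h^{B,+}$ and $h^{B,-}$ be the largest and smallest height functions that agree with $h$ outside $B$. Given $x$ and $m$, define the \emph{influence}
\[
\Inf_B(h,t) = \P_{h^{B,+}} \big[ h_t(x) \ge m \big] - \P_{h^{B,-}} \big[ h_t(x) \ge m \big],
\]
where the subscripts are the initial data. By monotonicity, this is the probability that exactly one of the two events occurs when the same instructions are used.

\begin{prop}
\label{influence}
For every height function $h$, all $x, m \in \Z$, $t \ge 0$, and $b \ge 1$,
\[
\sum_{B : |B| = b} \Inf_B(h,t) \le C^b \omega(t).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper} Assuming Proposition \ref{influence}]
The height $h_t(x)$ changes during a time interval of length $\varepsilon$ with probability at most $\rho\varepsilon$. So we may assume that $t = n_0 \varepsilon$ for an integer $n_0 \ge 1$. For $0 \le n \le n_0$, run the vertex model for $n$ rows and then apply the ASEP instructions from $(n\varepsilon, t]$. Let $\chi_n$ be the indicator that the final height at $x$ is at least $m$. We must bound $\P[\chi_0 \ne \chi_{n_0}]$.

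Fix $n \ge 1$ and condition on $H_{n-1}$. Let $h^{\mathrm{A}}$ and $h^{\mathrm{V}}$ be the results of applying to $H_{n-1}$ the ASEP instructions and the vertex instructions of the cells $(\cdot, n)$. Let $\chi(h)$ be the indicator that the ASEP instructions from $(n\varepsilon,t]$, applied to $h$, give height at least $m$ at $x$. Then $\chi_{n-1} = \chi(h^{\mathrm{A}})$ and $\chi_n = \chi(h^{\mathrm{V}})$. The random function $\chi$ is nondecreasing, and it almost surely depends on finitely many values of $h$.

A \emph{cluster} is a maximal interval of positions $y$ whose cells $(y,n)$ are nonempty. Clusters are almost surely finite, and the values of $h^{\mathrm{A}}$ and $h^{\mathrm{V}}$ on a cluster depend only on its own cells. Call a cluster \emph{bad} unless it is a single matched cell. Then $h^{\mathrm{A}} = h^{\mathrm{V}}$ outside the bad clusters.

Give the positions independent uniform labels $U_y \in [0,1]$, and fix $N$. For $\lambda \in [0,1]$, let $h^\lambda$ equal $h^{\mathrm{V}}$ on the clusters $B \subseteq [-N,N]$ with $U_{\min B} \le \lambda$, and $h^{\mathrm{A}}$ elsewhere. If $\chi(h^0) \ne \chi(h^1)$, then there is a bad cluster $B$ such that $\chi((h^\lambda)^{B,+}) \ne \chi((h^\lambda)^{B,-})$ at $\lambda = U_{\min B}$.

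An interval $B$ is a bad cluster when its two neighboring cells are empty and a certain event occurs for the cells in $B$. The latter event has probability at most
\[
p_n(B) = \begin{cases} 2\rho\varepsilon & \text{if } B = \{y\} \text{ with } y \le -n, \\ (2\rho\varepsilon)^{\max\{|B|, 2\}} & \text{otherwise.} \end{cases}
\]
When the neighboring cells are empty, the functions $(h^\lambda)^{B,\pm}$ do not depend on the cells or labels in $B$. Therefore
\[
\P \big[ \chi(h^0) \ne \chi(h^1) \big] \le \int_0^1 \E \sum_B p_n(B) \Inf_B(h^\lambda, t - n\varepsilon) \, d\lambda.
\]
Apply Proposition \ref{influence} inside the expectation and let $N \to \infty$. For small $\varepsilon$ this gives
\begin{equation}
\label{onerow}
\P[\chi_{n-1} \ne \chi_n] \le C \varepsilon^2 \omega(t - n\varepsilon) + C\varepsilon \sup_h \sum_{y \le -n} \Inf_{\{y\}}(h, t - n\varepsilon).
\end{equation}

The supremum is always at most $C\omega(t - n\varepsilon)$. If $n > n_1 = x^- + \lceil e^2 \rho t \rceil$, it is also at most $2e^{x^- - n}$, by \eqref{speed}. Since $\omega$ is decreasing and $\int_0^t \omega \le C t \omega(t)$, we have $\sum_{n=1}^{n'} \omega(t - n\varepsilon) \le C n' \omega(t)$ for every $n' \le n_0$. Summing \eqref{onerow} over $n$ yields
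\[
\P[\chi_0 \ne \chi_{n_0}] \le C \varepsilon^2 n_0 \omega(t) + C \varepsilon n_1 \omega(t) + C \varepsilon e^{-t} \le C \varepsilon (1 + t + x^-) \omega(t). \qedhere
\]
\end{proof}

\begin{rem}
\label{symmetric}
If $R = L$, then $\E h_t$ solves the discrete heat equation. Since $\Inf_B$ is at most the difference of the two mean heights at $x$, we get $\sum_{|B| = b} \Inf_B \le b^2$. The proof above then applies with $\omega \equiv 1$.
\end{rem}

\section{Duality}
\label{Duality}

Let $g_0(y) = y^-$ be the step initial data, and let $g_t$ be the ASEP started from it. It takes values in the countable set $\mathcal{Y}$ of height functions that equal $g_0$ for large $|y|$. The smallest element of $\mathcal{Y}$ is $g_0$. Call a height function \emph{step-like} if all sites far to the left are occupied and all sites far to the right are empty.

Let $\Delta : \Z \to \Z$ have increments in $\{-1,0,1\}$ and tend to $+\infty$ at both ends. Define
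\[
W(\Delta) = \prod_{y \in \Z} w \big( \Delta(y-1), \Delta(y) \big), \qquad
w(d,d') = \begin{cases} 0 & \text{if } \min\{d,d'\} < 0, \\ 1 - q^d & \text{if } d' = d - 1 \ge 0, \\ 1 & \text{otherwise.} \end{cases}
\]
This is the $q$-Krawtchouk duality function of \cite[Theorem 3.2]{CFG}, for one particle per site, written in terms of heights. At $q = 0$ the duality is the skew time reversibility used in \cite{MQR}. We verify directly the form that we need.

For $n \ge 1$, let $\widehat{g}_n \in \mathcal{Y}$ be obtained from $g_0$ by executing, row by row, only the instructions of the vertices in $[1,n]^2$. For $0 \le y < n$, the value $\widehat{g}_n(y)$ is the height $H_{n-y}(y)$ for step initial data.

\begin{lem}
\label{dual}
There is an absolutely summable sequence $(\gamma_r)_{r \ge 0}$, depending only on $q$, with the following property. Let $h_0$ be step-like, let $x, m \in \Z$, and set $f(y) = m - h_0(x-y)$. Then
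\begin{equation}
\label{dualasep}
\P \big[ h_t(x) \ge m \big] = \sum_{r \ge 0} \gamma_r \, \E W(g_t - f - r).
\end{equation}
If $x = 0$, then also $\P[H_n(0) \ge m] \ge \E W(\widehat{g}_n - f)$.
\end{lem}

\begin{proof}
The function $f$ is a height function, and raising $h_0$ at $x - y$ lowers $f$ at $y$. Fix $p \in [0, 1/\rho]$, $g \in \mathcal{Y}$, and $y \in \Z$. We claim that the following two updates give the same expected value of $W = W(g-f)$. The first raises $g$ at $y$ with probability $pR$ and lowers it with probability $pL$. The second lowers $f$ at $y$ with probability $pR$ and raises it with probability $pL$.

If neither function has a corner at $y$, nothing moves. If only one does, then a move exchanges two consecutive increments of $g - f$, one of which is zero, so $W$ is unchanged. If one has a peak and the other a valley, the two updates act identically on $g - f$. Finally, suppose that the corners have the same type, so that $g - f$ equals some $d$ at $y-1, y, y+1$. If $d < 0$, all weights vanish. If $d \ge 0$, one update increases the middle value with probability $pR$, which multiplies $W$ by $1 - q^{d+1}$. The other decreases it with probability $pL$, which multiplies $W$ by $1 - q^d$. Since $Rq^{d+1} = Lq^d$, the claim follows.

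By iteration, a finite sequence of such updates of $h_0$ can be replaced by the reversed sequence of updates of $g$ at the reflected positions. For the ASEP, take $p = 1/\rho$ and Poisson update times of rate $\rho$ at the positions within distance $N$ of $x$. These are invariant in law under time reversal and reflection. Letting $N \to \infty$, we get $\E W(g_t - f) = \E W(g_0 - f_t)$, where $f_t(y) = m - h_t(x-y)$. The function $g_0 - f_t$ is nonincreasing on $\Z_{\le 0}$ and nondecreasing on $\Z_{\ge 0}$. Hence
\[
\E W(g_t - f) = \E \phi \big( h_t(x) - m \big), \qquad \text{where } \phi(d) = \one_{d \ge 0} \prod_{i > d} (1 - q^i).
\]
Euler's identity gives $\sum_d \phi(d) z^d = (q;q)_\infty / (z;q)_\infty$. Let $\gamma_r$ be the Taylor coefficients of the entire function $(qz;q)_\infty / (q;q)_\infty$. Then $\sum_r \gamma_r \phi(d-r) = \one_{d \ge 0}$, which proves \eqref{dualasep}.

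For the vertex model, take $p = \varepsilon$. The height $H_n(0)$ is determined by the vertices in $[1,n]^2$, and reversal together with reflection rotates this square by a half turn. So $\E W(\widehat{g}_n - f) = \E \phi(H_n(0) - m) \le \P[H_n(0) \ge m]$.
\end{proof}

\section{Step Initial Data}
\label{Step}

\subsection{Known Results}

Let $G(i,j)$ be the last passage time from $(1,1)$ to $(i,j)$ with independent exponential weights of mean $1$. If $q = 0$, then $\P[g_t(y) \ge j] = \P[G(j+y, j) \le t]$ for $y \ge 0$ and $j \ge 1$. Furthermore, $G(i,j)$ has the law of the largest eigenvalue of a complex Wishart matrix with parameters $i$ and $j$ \cite{J}. Set
\[
\mu_{ij} = (\sqrt{i} + \sqrt{j})^2, \qquad \varsigma_{ij} = (\sqrt{i} + \sqrt{j})^{4/3} (ij)^{-1/6}.
\]
By Ledoux and Rider \cite[Theorem 2]{LR}, for $i \ge j \ge 1$ and $0 < \eta \le 1$,
\begin{equation}
\label{tails}
\P \big[ |G(i,j) - \mu_{ij}| \ge \eta \mu_{ij} \big] \le C \exp \Big( -c \min \big\{ (ij)^{1/2} \eta, \; i^{3/4} j^{1/4} \eta^{3/2} \big\} \Big).
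\end{equation}

Let $F$ be the GUE Tracy--Widom distribution function. It has a bounded density, and its Painlev\'e representation \cite{TW} gives $F'(s)/(1 - F(s)) \sim 2\sqrt{s}$ as $s \to \infty$. By El Karoui \cite[Theorem 2]{EK},
\begin{equation}
\label{rate}
\sup_{s \ge 0} \big| \P[G(i,j) \le \mu_{ij} + s \varsigma_{ij}] - F(s) \big| \le C j^{-1/3} \qquad \text{for } j \le i \le 10 j.
\end{equation}
That theorem gives the rate $j^{-2/3}$ whenever $i/j$ converges, for a centering $\mu_{ij} + O(1)$ and a scaling $\varsigma_{ij}(1 + O(j^{-1}))$. The uniform statement \eqref{rate} follows by passing to subsequences.

To treat $q > 0$, fix $y \ge 0$. Let $V$ be either $g_t(y)$ or the height $H_n(y)$ for step initial data, and put $\xi = (1-\delta_2)/(1-\delta_1)$. Borodin \cite{B} and Borodin and Olshanski \cite{BO} proved that
\begin{equation}
\label{laplace}
\E \prod_{i \ge 0} \frac{1}{1 + \zeta q^{V+i}} = \E \prod_{z \in \Lambda} \frac{1}{1 + \zeta q^z}, \qquad \zeta > 0,
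\end{equation}
for a random infinite set $\Lambda \subseteq \Z_{\ge 0}$; see also \cite[Section 8]{DH}. For the ASEP, $\Lambda$ is a discrete Laguerre ensemble whose law depends only on $(t,y)$. For the vertex model, it is the complement of a Meixner ensemble whose law depends only on $(\xi, n, y)$.

Let $V^0$ be the analog of $V$ for the rates $(L,R) = (0,1)$, or for the weights $(\delta_1, \delta_2) = (0, 1 - \xi)$. The following consequence of \eqref{laplace} is standard; compare \cite{ACG, DH}.

\begin{lem}
\label{compare}
For all integers $m$ and $K \ge 1$, we have $\P[V \ge m + 2K] \le \P[V^0 \ge m] + Cq^K$. The same holds with $V$ and $V^0$ exchanged.
\end{lem}

\begin{proof}
If $q = 0$, then $V = V^0$, so assume $q > 0$. Taking $\zeta = q^{1/2 - m}$ in \eqref{laplace} and letting $q \to 0$ with the law of $\Lambda$ fixed shows that $\min \Lambda$ has the law of $V^0$. Now take $\zeta = q^{-m-K}$. Each product in \eqref{laplace} lies in $[0,1]$. It is at least $1 - q^K/(1-q)$ if the smallest exponent ($V$ or $\min \Lambda$) is at least $m + 2K$, and it is at most $q^K$ if that exponent is less than $m$.
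\end{proof}

\subsection{Concentration}

Let $\bar{g}_t(y) = (t-y)^2/(4t)$ for $|y| < t$, and $\bar{g}_t(y) = y^-$ otherwise. The reflection
\begin{equation}
\label{reflect}
g(y) \mapsto g(-y) - y
\end{equation}
maps height functions to height functions. It preserves $\bar{g}_t$ and the law of $g_t$.

\begin{lem}
\label{concentration}
There is a constant $C_0 \ge 1$ such that, with $A(T) = C_0 T^{1/3} (\log T)^{2/3}$,
\[
\P \Big[ \sup_{y \in \Z} |g_t(y) - \bar{g}_t(y)| > A(T) \Big] \le C T^{-20} \qquad \text{for } T \ge 3 \text{ and } 0 < t \le T.
\]
\end{lem}

\begin{proof}
First let $q = 0$. Fix $y \ge 0$ and $a \in [1,T]$, and put $b = \bar{g}_t(y)$. The function $\mu(j) = (\sqrt{j+y} + \sqrt{j})^2$ has logarithmic derivative $(j(j+y))^{-1/2}$. Also $\mu(b) \ge t$, with equality if $b > 0$. Write $i = j + y$ and $\eta = a/(3\sqrt{ij})$.

For $j = \lceil b + a \rceil$, these facts give $t \le (1 - \eta)\mu(j)$. If $b \ge 2a + 1$ and $j = \lfloor b - a \rfloor$, then $b \le 3j$, and they give $t \ge (1+\eta)\mu(j)$. In both cases $a \le j \le 3T$. Hence \eqref{tails}, together with $g_t(y) \ge 0$, yields
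\[
\P \big[ |g_t(y) - b| > 3a \big] \le C \exp(-c a^{3/2} T^{-1/2}).
\]

We may assume that $T$ is large. Take $a = A(T)/4$, and apply Lemma \ref{compare} with $K = \lceil \log^2 T \rceil$. For general $q$ and large $C_0$, we get $\P[|g_t(y) - b| > A(T)] \le CT^{-21}$. Sum this over $0 \le y \le \lceil T \rceil$. For larger $y$ we have $\bar{g}_t(y) = 0 \le g_t(y) \le g_t(\lceil T \rceil)$, and negative $y$ are handled by \eqref{reflect}.
\end{proof}

\subsection{Touching a Barrier}

Write $\pi_t(g) = \P[g_t = g]$ for $g \in \mathcal{Y}$.

\begin{lem}
\label{decreasing}
If $g, g' \in \mathcal{Y}$ and $g' \le g$, then $\pi_t(g') \ge \pi_t(g)$.
\end{lem}

\begin{proof}
Let $g^*_t$ be the process with $R$ and $L$ exchanged. An element of $\mathcal{Y}$ with $k$ peaks has $k+1$ valleys. So its total jump rate is $R(k+1) + Lk$ for $g_t$, and is smaller by $R - L = 1$ for $g_t^*$. A trajectory of $g_t$ and its time reversal, viewed as a trajectory of $g_t^*$, have the same product of jump rates. Integrating over trajectories gives
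\[
\pi_t(g) = e^{-t} \, \P \big[ g_t^* = g_0 \mid g_0^* = g \big].
\]
The right side is nonincreasing in $g$, because the dynamics are monotone and $g_0 = \min \mathcal{Y}$.
\end{proof}

For $g \in \mathcal{Y}$, let $Z_1 > Z_2 > \cdots$ be the positions of its particles. We write $Z \ge Y$ to mean that $Z_i \ge Y_i$ for all $i \ge 1$.

\begin{prop}
\label{barrier}
For all $t \ge 0$, all integers $r \ge 1$, and every sequence $Y_1, Y_2, \ldots \in \Z \cup \{-\infty\}$, the particles of $g_t$ satisfy
\[
\sum_{j \ge 1} \P \big[ Z \ge Y, \; -r \le Z_j < Y_j + r \big] \le C^r \omega(t).
\]
\end{prop}

\begin{proof}
The number of $j$ with $Z_j \ge -r$ is at most $r + 1$ plus a Poisson variable of mean $Rt$. This proves the claim if $t$ is bounded or if $r \ge \log t$. So let $t$ be large and $r < \log t$, and set
\[
A = A(t), \qquad \ell = \big\lceil \sqrt{At} \, \big\rceil, \qquad M = \lfloor \ell / A \rfloor.
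\]
Then $M \ge c/\omega(t)$ and $M + r \le A \le \ell/8$. Let $\mathcal{C}$ be the set of $g \in \mathcal{Y}$ with $\sup |g - \bar{g}_t| \le A$. By Lemma \ref{concentration} and the Cauchy--Schwarz inequality, the complement of $\mathcal{C}$ contributes at most $Ct^{-9}$ to the sum.

Fix $d \in \{1, \ldots, r\}$. Let $\mathcal{E}_j$ be the set of $g \in \mathcal{C}$ with $Z \ge Y$ and $Z_j = Y_j + d - 1 \ge -r$. It suffices to prove that $\sum_j \pi_t(\mathcal{E}_j) \le C^d / M$. To do this, we push particle $j$ through the barrier in $M$ distinguishable ways.

For $g \in \mathcal{E}_j$, write the occupation variables on $[Z_j - \ell, Z_j + \ell]$ as a word $u\,1\,v$. Let $a$ and $a'$ be the numbers of particles in $u$ and $v$. On this window, $-\bar{g}_t' \le 1/2 + o(1)$ and $\bar{g}_t'' \le 1/(2t)$. Since $g \in \mathcal{C}$, it follows that
\begin{equation}
\label{counts}
a \le 3\ell/4, \qquad a - a' \le \ell^2/(2t) + 4A + 1 \le 5A.
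\end{equation}

Fix $s \in \{1, \ldots, M\}$. Form $u'$ by deleting a uniformly random set of $s + d$ holes from $u$. Form $v'$ by inserting $s$ holes into $v$, at a uniformly random set of $s$ of the $\ell + s$ resulting positions. Let $g' \in \mathcal{Y}$ be obtained by replacing $u\,1\,v$ with the word $u'\,1\,0^d\,v'$, which has the same length. Denote the law of $g'$ by $\mathcal{K}_{j,s}(g, \cdot)$.

Every particle moves weakly to the left, so $g' \le g$. Particle $j$ moves by exactly $s + d$, the particles with $i < j$ move by at most $s$, and the others move by at most $s + d$. Hence $g'$ belongs to the set $\mathcal{E}'_{j,s}$ of configurations whose positions $Z'$ satisfy
\[
Y_j - Z_j' = s + 1, \qquad Y_i - Z_i' \le s \text{ for } i < j, \qquad Y_i - Z_i' \le s + d \text{ for all } i.
\]
A configuration lies in at most $d$ of the sets $\mathcal{E}'_{j,s}$. Indeed, the value of $\max_i (Y_i - Z_i')$ leaves at most $d$ choices for $s$, and $s$ determines $j$.

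Given $j$ and $s$, the configuration $g'$ determines $a$, $a'$, and the part of $g$ outside the window. Deletion and insertion both send the uniform measure on words with a given number of particles to the uniform measure. Hence, for any $g'$ that can arise,
\[
\sum_{g \in \mathcal{E}_j} \mathcal{K}_{j,s}(g,g') \le \frac{\binom{\ell}{a}}{\binom{\ell - s - d}{a}} \cdot \frac{\binom{\ell}{a'}}{\binom{\ell + s}{a'}} = \prod_{i=0}^{s+d-1} \frac{\ell - i}{\ell - a - i} \prod_{i=1}^{s} \frac{\ell - a' + i}{\ell + i} \le 8^d \Big( 1 + \frac{56A}{\ell} \Big)^s \le 8^d e^{56}.
\]
Here we paired the factors with $1 \le i \le s$, and used \eqref{counts} and $\ell - a - i \ge \ell/8$. By Lemma \ref{decreasing},
\[
\pi_t(\mathcal{E}_j) \le \sum_{g \in \mathcal{E}_j} \sum_{g'} \mathcal{K}_{j,s}(g,g') \pi_t(g') \le 8^d e^{56} \pi_t(\mathcal{E}'_{j,s}).
\]
Summing over $j$ and $s$ gives $M \sum_j \pi_t(\mathcal{E}_j) \le d \, 8^d e^{56}$.
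\end{proof}

\section{Proof of Proposition \ref{influence}}
\label{InfluenceProof}

By \eqref{speed}, any finite sum of influences changes arbitrarily little when $h$ is modified far enough away. So we may assume that $h$ is step-like. Put $k = b + 1$ and $g = g_t$. By \eqref{dualasep}, it suffices to prove that
\begin{equation}
\label{goal}
\sum_{B : |B| = k-1} \E O_B \le C^k \omega(t), \qquad \text{where } O_B = \big| W(g - f^{B,+}) - W(g - f^{B,-}) \big|,
\end{equation}
for every height function $f$ that has only holes far to the left and only particles far to the right.

Set $\Delta = g - f$. Since $\Delta$ tends to $+\infty$ at both ends, it steps from $d$ to $d - 1$ as often as from $d-1$ to $d$. Thus $W$ is unchanged when \eqref{reflect} is applied to both $f$ and $g$. So it is enough to sum over the intervals with $\max B \ge 0$.

Write $B = \{a+1, \ldots, a+k-1\}$ and $I = \{a+1, \ldots, a+k\}$. All sites of $I$ exceed $-k$, and each site belongs to at most $k$ of the intervals $I$. Changing $f$ on $B$ amounts to rearranging its particles within $I$.

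\subsection{The Case $q = 0$}

Here $W(\Delta) = \one_{\Delta \ge 0}$. Let $Y_j^f$ be the site $y$ with $f(y-1) = j$ and $f(y) = j-1$, or $-\infty$ if there is none. Then $g \ge f$ if and only if $Z \ge Y^f$.

If $O_B \ne 0$, then $g \ge f^{B,-}$ holds and $g \ge f^{B,+}$ fails. Hence $Z \ge Y^f - k$, and for some $j$ both $Z_j$ and $Y_j^f$ lie in $I$. Now \eqref{goal} follows from Proposition \ref{barrier} with $Y = Y^f - k$ and $r = 2k$.

\subsection{The Case $q > 0$}

We will bound $\E O_B$ by the probability of touching a random barrier. Set
\[
\theta(d) = q^{d^+}, \qquad W_B = \prod_{y \notin I} w \big( \Delta(y-1), \Delta(y) \big), \qquad Q = \sum_{y \text{ a corner of } f} \theta \big( \Delta(y) \big).
\]

If $f$ has no corner in $B$, then $f^{B,+} = f^{B,-}$ and $O_B = 0$. So assume that it has one, and call it $y_B$. If $g$ has no particle in $I$, then both functions $g - f^{B,\pm}$ are nondecreasing on $[a, a+k]$, and again $O_B = 0$. In general, each of the $k$ factors with $y \in I$ in $W(g - f^{B,\pm})$ lies between $1 - \theta(\Delta(a) - k)$ and $1$. Therefore
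\begin{equation}
\label{oscillation}
O_B \le C^k \, W_B \, \theta \big( \Delta(a) \big) \one_{g(a) > g(a+k)}.
\end{equation}

Let $\mathcal{M}$ be the finite set of peaks of $f$ outside $[a, a+k]$. No two of them are adjacent. Let $\mathcal{F}$ be the $\sigma$-algebra generated by the values of $g$ outside $\mathcal{M}$.

\begin{lem}
\label{average}
Almost surely, $\E[W_B \mid \mathcal{F}] \le e^k e^{-qQ/12} \one_{\Delta \ge -k}$.
\end{lem}

\begin{proof}
Given $\mathcal{F}$, the height $g(y)$ has two possible values at those $y \in \mathcal{M}$ where $g$ has a corner, and it is determined elsewhere. At such a point $y$, we have $\Delta(y-1) = \Delta(y+1) = d_y$, say. We may assume $d_y \ge 0$, since otherwise $W_B = 0$. The two factors of $W_B$ that involve $\Delta(y)$ have product $1$ for the upper value of $g(y)$, and $1 - q^{d_y}$ for the lower value.

So $W_B$ is nondecreasing in these binary variables, while their conditional mass function is nonincreasing by Lemma \ref{decreasing}. By the Harris inequality, $\E[W_B \mid \mathcal{F}]$ is at most the uniform average $\widetilde{W}$ of $W_B$. In this average, each such pair of factors is replaced by $1 - q^{d_y}/2$.

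Let $g^{\downarrow}$ be $g$ lowered at every point of $\mathcal{M}$, and let $\Delta^\downarrow = g^\downarrow - f \le \Delta$. If $\widetilde{W} \ne 0$, then $\Delta^\downarrow \ge -1$ outside $B$ and $\Delta(a) \ge 0$, so $\Delta \ge -k$ everywhere. Moreover,
\[
\widetilde{W} \le e^{-\Sigma/2}, \qquad \text{where } \Sigma = \sum_{y \notin I} \theta \big( \Delta^\downarrow(y-1) \big) \one_{\Delta^\downarrow(y) < \Delta^\downarrow(y-1)}.
\]

It remains to compare $\Sigma$ with $Q$. A \emph{plateau} is a maximal interval on which $\Delta^\downarrow$ is constant. A peak of $f$ in the interior of a plateau is also a peak of $g^\downarrow$, so it lies in $[a, a+k]$. Peaks and valleys alternate, so a plateau with $p$ interior peaks contains at most $2p + 3$ corners of $f$. Hence
\[
Q \le 2(k+1) + 3 \sum_{\text{plateaus}} \theta(\text{level of the plateau}).
\]
A plateau at level $d$ is entered by a step from $d + 1$ or by a step from $d - 1$. In the first case we use $\theta(d) \le q^{-1}\theta(d+1)$. Steps of the second kind are as numerous as steps from $d$ down to $d - 1$. Allowing for the $k$ steps in $I$, we get $Q \le 2(k+1) + 6q^{-1}(\Sigma + k)$. Thus $\Sigma/2 \ge qQ/12 - k$.
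\end{proof}

Apart from $W_B$, the right side of \eqref{oscillation} is $\mathcal{F}$-measurable. If $Z_j \in I$, then $j \le g(a)$, and so $j - f(y_B) \le \Delta(a) + k$. Hence Lemma \ref{average} gives
\begin{equation}
\label{soft}
\E O_B \le C^k \, \E \Big[ e^{-qQ/12} \one_{\Delta \ge -k} \sum_{j : Z_j \in I} \theta \big( j - f(y_B) \big) \Big].
\end{equation}

Now set $\nu = q / \big( 24 (k + (1-q)^{-1}) \big)$. For each $i \ge 1$ and each corner $y$ of $f$, \emph{mark} the pair $(i,y)$ with probability $\nu \theta(i - f(y))$. The marks are independent of each other and of $g$. Define
\[
Y_i = \max \{ y : (i,y) \text{ is marked} \} - k,
\]
with $\max \emptyset = -\infty$. This barrier does not depend on $B$.

Fix $g$ with $\Delta \ge -k$. The event $Z \ge Y$ says that no pair $(i,y)$ with $Z_i < y - k$ is marked. Such pairs have $i > g(y)$, so their marking probabilities sum to at most
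\[
\nu \sum_{y \text{ a corner of } f} \; \sum_{d > \Delta(y)} \theta(d) \le \nu \big( k + (1-q)^{-1} \big) Q = qQ/24.
\]
Since $1 - p \ge e^{-2p}$ for $0 \le p \le 1/2$, the event $Z \ge Y$ has conditional probability at least $e^{-qQ/12}$.

If $Z_j \in I$, then $(j, y_B)$ is not among these pairs, and marking it forces $Z_j < Y_j + 2k$. So \eqref{soft} implies
\[
\E O_B \le C^k \nu^{-1} \sum_{j \ge 1} \P \big[ Z \ge Y, \; Z_j \in I, \; Z_j < Y_j + 2k \big].
\]
Sum over $B$, and apply Proposition \ref{barrier} with $r = 2k$, conditionally on the marks. This proves \eqref{goal}, and with it Proposition \ref{influence} and Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{sharp}}
\label{Lower}

Only the lower bounds remain, and we may assume that $t$ is large. We use initial data with many characteristics meeting at the origin at time $t$. To separate them, we combine slow decorrelation \cite{CFP} with localization in disjoint tubes, as Ferrari and Nejjar \cite{FN} did for shocks of the totally asymmetric process.

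\subsection{One-Point Estimates}

Set $\sigma_t(y) = 2^{-4/3} t^{1/3} (1 - y^2/t^2)^{2/3}$ and $n = \lfloor t/\varepsilon \rfloor$. The next lemma shows that the vertex model runs ahead of the ASEP by order $\varepsilon t$.

\begin{lem}
\label{onepoint}
Let $y \in [0, t/2]$ and $j$ be integers, let $1 \le s \le \log t$, and suppose that $j = \bar{g}_t(y) - s\sigma_t(y) + O(\log^2 t)$. Then, uniformly,
\[
\P[g_t(y) < j] = 1 - F(s) + O(t^{-1/4}).
\]
If also $y \le t/3$, then $\P[\widehat{g}_n(y) < j] \le 1 - F(s + c\varepsilon t^{2/3}) + O(t^{-1/4})$.
\end{lem}

\begin{proof}
By Lemma \ref{compare} with $K = \lceil \log^2 t \rceil$, we may replace each height $V$ by $V^0$. Put $i = j + y$. Then $j \le i \le 10j$, $i + j \le t$, and $\varsigma_{ij}$ is of order $t^{1/3}$. A Taylor expansion around $j = \bar{g}_t(y)$ gives $t = \mu_{ij} + s\varsigma_{ij} + O(\log^2 t)$. So the first claim follows from \eqref{rate}.

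For the second, consider the vertex model with weights $(0, 1-\xi)$ and step initial data. Let $\tau(i,j)$ be the row in which the $j$th particle from the right makes its $i$th unit jump, with $\tau = 0$ if an index vanishes. This jump first becomes possible in row $\max\{\tau(i-1,j), \tau(i,j-1) + 1\}$. From then on it succeeds in each row with probability $1 - \xi$. Hence $\tau(i,j) - j$ is a last passage time with independent geometric weights.

We realize these weights as $\lfloor E/\alpha \rfloor$, where $E$ runs over the exponential weights of $G$ and
\[
\alpha = -\log \xi = \sum_{r \ge 1} \frac{\varepsilon^r (R^r - L^r)}{r} \in \Big[ \varepsilon + \frac{\varepsilon^2}{2}, \; \frac{11\varepsilon}{10} \Big].
\]
The fractional parts of the variables $E/\alpha$ are independent of the integer parts, and have mean at least $1/2 - \alpha/12$. Fix a maximizing path for the geometric weights, chosen as a function of those weights. By Hoeffding's inequality, the fractional parts along it sum to at least $(i+j)/2 - t/100$, except with probability $e^{-ct}$. In that case
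\[
\alpha \tau(i,j) \le G(i,j) - \alpha (y/2 - t/100).
\]
The event $V^0 < j$ means that $\tau(i,j) > n - y$. It then implies
\[
G(i,j) > \alpha (n - y/2 - t/100) \ge t + \varepsilon t/4,
\]
and the second claim follows from \eqref{rate}.
\end{proof}

\subsection{Localization}

\begin{lem}
\label{tube}
Let $0 \le y \le t/2$. Outside an event of probability $Ct^{-1}$, the height $g_t(y)$ equals a function of the instructions in the tube $\{ (u,z) : 0 \le u \le t, \ |z - uy/t| \le t^{4/5} \}$.
\end{lem}

\begin{proof}
Set $v = y/t$, $A = A(t)$, $M = \lceil t^{1/4} \rceil$, and $\ell = \lfloor t^{3/4} \rfloor$. Let $u_k = kt/M$, $z_k = \lfloor v u_k \rfloor$, and $I_k = [z_k - \ell, z_k + \ell]$. To \emph{truncate} at time $u_k$ means to replace the height function by the largest one that agrees with it on $I_k$. Let $g^{(k)}$ be the step ASEP truncated at times $u_1, \ldots, u_k$. Using the same instructions for all $k$, we have $g = g^{(0)} \le g^{(1)} \le \cdots$. For $1 \le k \le M$, let $\mathcal{E}_k$ be the event that
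\[
\sup |g_{u_k} - \bar{g}_{u_k}| \le A \qquad \text{and} \qquad g^{(k-1)}_{u_k}(z_k) = g_{u_k}(z_k).
\]
We claim that, for all $1 \le k < l \le M$ and $m \in \Z$,
\begin{equation}
\label{truncation}
\P \Big[ \mathcal{E}_k \cap \big\{ g^{(k-1)}_{u_l}(z_l) < m \le g^{(k)}_{u_l}(z_l) \big\} \Big] \le Ct^{-20}.
\end{equation}

Condition on the instructions up to time $u_k$, and assume that $\mathcal{E}_k$ holds. Let $h$ be either $g^{(k-1)}_{u_k}$ or $g^{(k)}_{u_k}$. These two step-like functions agree on $I_k$. Both satisfy $h \ge \bar{g}_{u_k} - A$ and $h(z_k) \le \bar{g}_{u_k}(z_k) + A$. Let $g'$ be an independent copy of $g_{u_l - u_k}$, and set $S(z) = h(z) + g'(z_l - z)$. For $0 < u \le t$ and $d \in \mathbb{R}$, the explicit form of $\bar{g}_u$ gives
\[
\bar{g}_u(vu + d) - \bar{g}_u(vu) + (1-v)d/2 \ge c \min \{ d^2/t, |d| \}.
\]
Apply this with $u = u_k$ and with $u = u_l - u_k$; the linear terms cancel. By Lemma \ref{concentration}, outside an event of probability $Ct^{-20}$, both choices of $h$ therefore satisfy
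\[
S(z) - S(z_k) \ge c \, t^{-1/4} |z - z_k| \qquad \text{whenever } |z - z_k| \ge \ell.
\]

The weights in \eqref{dualasep} have the form $W(S(z_l - \cdot) - m')$ with $m' \in \Z$. If $m' > S(z_k)$, this weight vanishes for both choices of $h$. Otherwise, the factors coming from $I_k$ are the same for both choices, and the other factors have product at least $1 - t^{-20}$. So the probabilities that the height at $(u_l, z_l)$ is at least $m$ differ by at most $Ct^{-20}$. By monotonicity, this is \eqref{truncation}.

Suppose that $l$ is the first index for which $\mathcal{E}_l$ fails, and that $\sup |g_{u_l} - \bar{g}_{u_l}| \le A$. Then the event in \eqref{truncation} occurs for some $k < l$, with $m = g_{u_l}(z_l) + 1 \in [1,t]$. A union bound shows that $g_t(y) = g_t^{(M-1)}(y)$ except with probability $Ct^{-18}$.

Finally, construct $g^{(M-1)}$ again after erasing all instructions outside the tube. Suppose that the two versions coincide just after time $u_{k-1}$. They then agree on $I_k$ at time $u_k$, unless a disagreement travels a distance $t^{4/5}/3$ within time $t^{3/4}$. If they agree on $I_k$, they coincide again after the truncation. By \eqref{speed} and induction on $k$, the two versions have the same height at $(t,y)$ except with probability $Ct^{-1}$.
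\end{proof}

\subsection{The Initial Data}

Fix $\beta > 0$. In this subsection, the constants $C$ and the required size of $t$ may depend on $\beta$, but the constants $c$ do not. Let $N = \lfloor t^{1/50} \rfloor$, and define $s$ by $1 - F(s) = \beta/N$. Then $s$ is of order $(\log t)^{2/3}$. For $1 \le i \le N$, set
\[
y_i = \Big\lfloor \frac{it}{3N} \Big\rfloor, \qquad j_i = \big\lceil \bar{g}_t(y_i) - s \sigma_t(y_i) \big\rceil,
\]
and define the step-like height function
\[
h_0(z) = \min_{1 \le i \le N} \big( (z + y_i)^- - j_i \big).
\]
We compare the two models at $x = m = 0$.

We begin with the vertex model. The function in Lemma \ref{dual} is $f(y) = \max_i (j_i - (y - y_i)^+)$. Let $K = \lceil \log^2 t \rceil$, and suppose that $\widehat{g}_n(y_i) \ge j_i + K$ for all $i$. Then $\widehat{g}_n(y) - f(y) \ge \max\{K, |y| - 2t\}$ for all $y$, so $W(\widehat{g}_n - f) \ge 1 - Ct^{-1}$. By Lemma \ref{onepoint} and the asymptotics of $F'/(1-F)$,
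\[
\P \big[ \widehat{g}_n(y_i) < j_i + K \big] \le \frac{\beta}{N} e^{-c \varepsilon t^{2/3} \sqrt{s}} + Ct^{-1/4} \le \frac{\beta}{N} e^{-c\kappa} + Ct^{-1/4}.
\]
Order the vertex instructions as lowering, absent, raising. Then $\widehat{g}_n$ is a nondecreasing function of independent variables. So the Harris inequality and Lemma \ref{dual} give
\begin{equation}
\label{vertexlower}
\P[H_n(0) \ge 0] \ge \exp(-\beta e^{-c\kappa}) - Ct^{-1/50}.
\end{equation}

We turn to the ASEP. Let $\Gamma(u,z;u',z')$ be the height at time $u'$ and position $z'$ of the process started at time $u$ from $g_0(\cdot - z)$. All of these processes use the same instructions as $h_t$. Every height function satisfies $h \le h(z) + g_0(\cdot - z)$, so $h_{u'}(z') \le h_u(z) + \Gamma(u,z;u',z')$. Put $t' = t - t^{9/10}$ and $z_i = \lfloor y_i t^{-1/10} \rfloor$. Then, for each $i$,
\begin{equation}
\label{subadditive}
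h_t(0) \le -j_i + \Gamma(0, -y_i; t', -z_i) + \Gamma(t', -z_i; t, 0).
\end{equation}
By Lemma \ref{concentration}, the last term is at most $\bar{g}_{t-t'}(z_i) + t^{3/10} \log t$ for all $i$, except with probability $Ct^{-1}$. Also,
\[
\bar{g}_{t'}(y_i - z_i) + \bar{g}_{t-t'}(z_i) = \bar{g}_t(y_i) + O(1), \qquad \sigma_{t'}(y_i - z_i) = \sigma_t(y_i) \big( 1 + O(t^{-1/10}) \big).
\]
Since $1/3 - 1/40 > 3/10$, it follows from \eqref{subadditive} that, outside the exceptional event, $h_t(0) < 0$ whenever one of the events
\[
\mathcal{B}_i = \Big\{ \Gamma(0, -y_i; t', -z_i) < \bar{g}_{t'}(y_i - z_i) - (s + t^{-1/40}) \, \sigma_{t'}(y_i - z_i) \Big\}
\]
occurs.

By Lemma \ref{onepoint}, $\P[\mathcal{B}_i] \ge \beta/N - Ct^{-1/40}$. At every time, the segments from $(0,-y_i)$ to $(t', -z_i)$ are at distance at least $ct^{22/25}$ from one another. So the tubes around them given by Lemma \ref{tube} are disjoint. Hence each $\mathcal{B}_i$ can be changed on an event of probability $Ct^{-1}$ so that the $N$ events become independent. It follows that
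\begin{equation}
\label{asepupper}
\P[h_t(0) \ge 0] \le \Big( 1 - \frac{\beta}{N} + Ct^{-1/40} \Big)^N + CNt^{-1} \le e^{-\beta} + Ct^{-1/200}.
\end{equation}

Combining \eqref{vertexlower} and \eqref{asepupper}, we obtain
\[
D(\varepsilon,t) \ge \exp(-\beta e^{-c\kappa}) - e^{-\beta} - Ct^{-1/200}.
\]
The choice $\beta = 1$ gives the lower bound in Theorem \ref{sharp}. If $\kappa \to \infty$, then $t \to \infty$, and so $\liminf D \ge 1 - e^{-\beta}$ for every $\beta$. Thus $D \to 1$.

Finally, let $\varepsilon \to 0$. Then $\kappa \to 0$ exactly when $t = o(\varepsilon^{-3/2} |\log\varepsilon|^{-1/2})$, and in that case $D \to 0$ by the upper bound. Along any sequence on which $\kappa$ stays bounded away from $0$, we have $t \to \infty$, and so $\liminf D > 0$. This proves Theorem \ref{sharp}. \qed

\end{document}
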